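\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Hbar}{\overline{\mathcal{H}}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\tr}{tr}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{crit}[thm]{Criteria}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Minimal algebraically stable compactifications for maps descended from Thurston's pullback maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\phi$ be a branched covering of the sphere with $n\ge5$ post-critical points, one of which is fully ramified and has period $\ell$. Ramadas proved that Koch's meromorphic map $R_\phi$ on $\M_{0,n}$, when defined, is algebraically stable on the Hassett space with $\ell$ heavy points. For critically periodic $\phi$ we find an optimal compactification. It is a smooth projective variety $X_\phi$, read off from a graph on the post-critical set. The map $R_\phi$ is algebraically stable on $X_\phi$, and every boundary divisor of $X_\phi$ occurs in every smooth projective compactification on which $R_\phi$ is algebraically stable. This gives the exact minimum of the Picard number. We also extend Ramadas's theorem to all post-critically finite coverings with a fully ramified point.
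\end{abstract}
\maketitle

\section{Introduction}

Let $\phi:S^2\to S^2$ be an orientation-preserving branched covering of degree $d\ge2$. Its \emph{post-critical set} $\bP$ is the union of the forward orbits of its critical values. We assume that $\bP$ is finite, with $n\ge5$ elements. A point is \emph{fully ramified} if $\phi$ has local degree $d$ there, and $\phi$ is a \emph{topological polynomial} if it fixes such a point. Thurston's pullback map on Teichm\"uller space \cite{DH} descends to a multivalued self-map $\cH_\phi$ of $\M_{0,\bP}$, called a Hurwitz correspondence. Koch \cite{Koch} showed that $\cH_\phi$ is the inverse of a meromorphic map $R_\phi:\M_{0,\bP}\dashrightarrow\M_{0,\bP}$ under the following conditions.

\begin{crit}\label{crit}
\begin{enumerate}
\item There is a fully ramified periodic point $p_\infty$.
\item Either all critical points are periodic, or there are exactly two critical points.
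\end{enumerate}
\end{crit}

Let $Y$ be a smooth projective compactification of $\M_{0,\bP}$. The map $R_\phi$ is \emph{$k$-stable} on $Y$ if $(R_\phi^j)^*=(R_\phi^*)^j$ on $H^{k,k}(Y)$ for all $j$. It is \emph{algebraically stable} if it is $k$-stable for every $k$. The same definitions apply to $\cH_\phi$.

If $\phi$ is a topological polynomial, then $R_\phi$ is holomorphic on $\PP^{n-3}$ \cite{Koch}, and no compactification is smaller. Algebraic stability on $\Mbar_{0,\bP}$ was proved by Koch and Roeder \cite{KR} for a family of bicritical examples, and by Koch, Ramadas and Speyer \cite{Ram18} in general. Koch and Roeder pointed out that $\Mbar_{0,\bP}$ need not be optimal. Ramadas \cite{Ram19} then proved that $R_\phi$ is algebraically stable on the heavy/light Hassett space $X_\ell$ whose heavy points form the cycle $\bP_\infty$ of $p_\infty$, where $\ell=|\bP_\infty|$.

We determine how small the compactification can be when all critical points are periodic. The answer is governed by the graph $G_\phi$ with vertex set $\bP$ and edges
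\[
\{\phi^j(p_\infty),\phi^j(c)\},\qquad j\ge1,\quad c\ne p_\infty\text{ a critical point}.
\]
A subset of $\bP$ is \emph{independent} if it contains no edge. A \emph{bipartition} is a partition of $\bP$ into two independent sets, its \emph{sides}. Let $X_\phi$ be the moduli space of marked nodal genus zero curves on which the independent sets are the sets allowed to collide, except that only the larger side of a bipartition may collide (see Definition \ref{def:XG}). Let $\mathrm{ind}(\phi)$ be the number of independent sets, including the empty set. Let $\mathrm{edg}(\phi)$ be the number of edges, and $\mathrm{bip}(\phi)$ the number of bipartitions with both sides of size at least $3$.

\begin{thm}\label{thm:main}
Suppose that $\phi$ has a fully ramified point, that all its critical points are periodic, and that it is not a topological polynomial.
\begin{enumerate}
\item The variety $X_\phi$ is smooth and projective, and $R_\phi$ is algebraically stable on $X_\phi$.
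\item Let $Y$ be any smooth projective compactification of $\M_{0,\bP}$ on which some iterate of $R_\phi$ is algebraically stable, or merely $(n-4)$-stable. Then every boundary divisor of $X_\phi$ is the birational transform of a boundary divisor of $Y$. Consequently
\[
h^{1,1}(Y)\ \ge\ h^{1,1}(X_\phi)=2^{n-1}+n-\mathrm{ind}(\phi)-\mathrm{edg}(\phi)+\mathrm{bip}(\phi),
\]
with equality if and only if $Y\dashrightarrow X_\phi$ is an isomorphism in codimension one.
\end{enumerate}
\end{thm}

In (2), $Y$ need not be modular, and need not admit a morphism to or from $\Mbar_{0,\bP}$. Informally:

\medskip
\noindent\textit{A set of three or more marked points can be collapsed without losing algebraic stability only if no iterate of $\phi$ carries it onto a set containing $p_\infty$ and a second critical point.}
\medskip

\subsection{Consequences}
If $\ell=2$ and all other cycles in $\bP$ have odd length, then $X_\phi=X_2$, so the space of \cite{Ram19} is optimal. In general it is not. Here are three cases with two critical points and $n=10$.
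\[
\begin{array}{l|c|c}
&h^{1,1}(X_\ell)&h^{1,1}(X_\phi)\\\hline
\text{cycles of lengths $\ell=2$ and $8$}&247&226\\
\text{cycles of lengths $\ell=5$ and $5$}&450&290\\
\text{one cycle, with $\phi(p_\infty)$ critical}&466&390
\end{array}
\]
On the other hand, there is an exponential gap between polynomials and all other maps. In particular, Koch's theorem on $\PP^{n-3}$ has a converse in the critically periodic case.

\begin{cor}\label{cor:gap}
For $\phi$ and $Y$ as in Theorem \ref{thm:main}, we have $h^{1,1}(Y)\ge2^{n-4}$.
\end{cor}

We can also list the stable Hassett spaces. Given Hassett weights on $\bP$, call a subset \emph{light} if its total weight is at most $1$.

\begin{thm}\label{thm:hassett}
Let $\phi$ be as in Theorem \ref{thm:main}, with $n\ne6$. Then $R_\phi$ is algebraically stable on a Hassett space if and only if the light sets of size at least $3$ are independent in $G_\phi$ and are permuted by $\phi$.
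\end{thm}

The case $n=6$ is a real exception (Remark \ref{rem:six}).

\subsection{Hurwitz correspondences}
The sufficient condition behind these results needs no periodicity. The collision complexes $K$ and their moduli spaces $X(K)$, which include all Hassett spaces, are recalled in Section \ref{sec:collision}.

\begin{thm}\label{thm:general}
Let $\phi$ be any post-critically finite branched covering with a fully ramified point $p_\infty$. Let $K$ be a collision complex on $\bP$ with $X(K)$ projective. Suppose that for every $T\in K$ with $|T|\ge3$,
\begin{enumerate}
\item $\phi^{-1}(T)\cap\bP\in K$, and
\item $T$ does not contain both $\phi(p_\infty)$ and another critical value.
\end{enumerate}
Then $\cH_\phi$ is algebraically stable on $X(K)$.
\end{thm}

If $p_\infty$ has period $\ell\ge2$, we may take the subsets of $\bP\setminus\bP_\infty$ as the light sets. This recovers the theorem of \cite{Ram19} without Criterion \ref{crit}(2). If the other critical orbits avoid $\bP_\infty$ and $n-\ell\ge2$, we may instead make $\bP_\infty$ light and all other points heavy. Whenever $G_\phi$ has no loops and is not bipartite, we may take all independent sets, by Proposition \ref{prop:projective}.

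Criteria \ref{crit} also allow bicritical maps with a strictly preperiodic critical point. Theorem \ref{thm:general} applies to them, but we do not determine their minimal compactifications. Note also that the minimality in Theorem \ref{thm:main} concerns divisors; we do not claim that $X_\phi$ minimizes the other Hodge numbers.

\subsection{Admissible covers and the proof of Theorem \ref{thm:main}}
Following \cite{Ram19}, we prove stability by showing that the components contracted on the target of an admissible cover lie under components contracted on its source. The new point is that this also holds for a tail containing $\phi(p_\infty)$, provided the tail contains no other critical value.

For the converse we construct admissible covers that slide one marked point across the dual tree, onto the path between the two ends of an edge of $G_\phi$. Repeated slides carry a moving component into the interior of moduli space, and carry suitable boundary points to general points of a prescribed boundary divisor. If $Y$ lacks a divisor of $X_\phi$, these two facts produce a divisor of $Y$ that an iterate of $\cH_\phi$ sends into an indeterminacy locus. The first fact also proves that $X_\phi$ is projective.

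\subsection{Organization}
Sections \ref{sec:moduli} and \ref{sec:hurwitz} treat compactifications and correspondences. Section \ref{sec:static} contains the constructions of admissible covers. We prove projectivity and stability in Section \ref{sec:stable}, and minimality in Section \ref{sec:minimal}.

\subsection{Conventions}
Varieties are complex. We write $\M=\M_{0,\bP}$, $\Mbar=\Mbar_{0,\bP}$, $N=n-3$ and $S^c=\bP\setminus S$.

\section{The moduli space $\M_{0,\bP}$ and its compactifications}\label{sec:moduli}

\subsection{Stable curves and dual trees}
The boundary divisors of $\Mbar$ are the divisors $D_S=D_{S^c}$ with $|S|,|S^c|\ge2$. We write $D_S^\circ=\M_{0,S\cup*}\times\M_{0,S^c\cup*}$ for the open stratum of $D_S$.

A vertex $u$ of the dual tree of a stable curve partitions $\bP$ into \emph{blocks}, one for each special point on the component $u$. The block of a special point consists of the marked points lying at or beyond it. A \emph{family} is an irreducible closed curve $Z\subset\Mbar$. A vertex of the dual tree of its general member \emph{moves} if the configuration of special points on that component is nonconstant along $Z$. Every family has a moving vertex, and a moving vertex has at least four blocks.

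\subsection{Collision complexes}\label{sec:collision}
A \emph{collision complex} is a collection $K$ of subsets of $\bP$ that contains the singletons, is closed under taking subsets, and has no two members with union $\bP$. A \emph{tail} of a nodal curve is one of the two subcurves into which a node divides it.

\begin{thm}[{\cite[Theorems 4.18 and 6.3]{BB}, \cite[Proposition 11.5]{MSvAX}}]
There is a smooth proper variety $X(K)\supset\M$ parametrizing nodal genus zero curves with finitely many automorphisms and smooth marked points, such that each set of coincident marked points is in $K$, and the set of marked points on each tail is not. There is a birational morphism $\rho:\Mbar\to X(K)$, which contracts the tails whose sets of marked points are in $K$.
\end{thm}

The light sets of a Hassett weight datum form a collision complex, and $X(K)$ is then the projective variety of \cite{Has}. In general $X(K)$ need not be projective \cite[Example 11.1]{MSvAX}. From the description of $\rho$ we read off:
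\begin{equation}\label{eq:contract}
\rho\text{ contracts a family}\iff\text{each moving vertex has a block whose complement is in }K.
\end{equation}
Thus $X(K)$ depends only on the members of $K$ of size at least $3$, and $\rho$ contracts $D_S$ exactly when $S$ or $S^c$ is such a member.

\subsection{The compactification attached to a graph}\label{sec:graph}
Call a graph $G$ on $\bP$ \emph{nondegenerate} if it has no loops, has no isolated vertices, and contains two disjoint edges. Fix such a graph and a vertex $o$.

Each side of a bipartition has at least two elements. It is a maximal independent set, because there are no isolated vertices. Call the larger side \emph{major} and the other \emph{minor}. In case of a tie, the side containing $o$ is major.

\begin{Def}\label{def:XG}
Let $K_G$ be the collection of independent sets that are not minor sides of bipartitions, and set $X_G=X(K_G)$. Set $X_\phi=X_{G_\phi}$, with $o=p_\infty$.
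\end{Def}

By maximality of sides, $K_G$ is closed under taking subsets, and two independent sets with union $\bP$ are the sides of a bipartition. So $K_G$ is a collision complex. The map $\rho$ contracts $D_S$ exactly when $S$ or $S^c$ is independent of size at least $3$. Collisions governed by the independent sets of a graph were studied earlier by Fry \cite{Fry}.

Let $\Sigma\subset\Mbar$ be the union of the divisors $D_S$ given by bipartitions, and let $B=\rho(\Sigma)$.

\begin{lem}\label{lem:B}
We have $\rho^{-1}(B)=\Sigma$ and $2\dim B<N$. There is a line bundle $\Lambda$ on $X_G$ that is ample on $B$.
\end{lem}
\begin{proof}
Let $S$ be a major side. On $\rho(D_S)$ the points of $S$ coincide. Conversely, if they coincide at $\rho(x)$, then $x$ has a tail whose marked set is independent and contains $S$. By maximality this set is $S$, so $x\in D_S$.

Put the points of $S$ at $\infty$, and let the points of $S^c$ range over $\C$, not all equal. This gives an injective morphism from $\PP(\C^{S^c}/\C)=\PP^{|S^c|-2}$ onto $\rho(D_S)$. Hence $2\dim B\le n-4$. The underlying family of curves is the projective completion of $\mathcal O(1)$. So the cotangent line bundle $\cL_p$ at the marked point $p$ has degree $1$ on this projective space if $p\in S$, and degree $-1$ otherwise. Then $\Lambda=\cL_o\otimes\bigotimes_{p\in\bP}\cL_p^{2}$ has degree $2(|S|-|S^c|)\pm1$, with the plus sign when $o\in S$. This degree is positive.
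\end{proof}

\begin{Def}
A family is \emph{null} if each of its moving vertices has a block with independent complement.
\end{Def}

By \eqref{eq:contract}, a family contracted by $\rho$ is null, and a null family either is contracted by $\rho$ or lies in $\Sigma$. Let $g:\Mbar\to\prod\Mbar_{0,e\cup e'}$ be the product of the forgetful maps over all pairs of disjoint edges $e,e'$.

\begin{lem}\label{lem:g}
The map $g$ is constant on null families, and nonconstant on families that meet $\M$.
\end{lem}
\begin{proof}
If the cross-ratio of $e\cup e'$ varies in a family, then these four points lie in four different blocks of a moving vertex. The complement of each block then contains $e$ or $e'$, so the family is not null.

For the second claim, order each edge $e=\{a,a'\}$. Given a point of $\M$, let $A_e$ be the $2\times2$ matrix with eigenvalues $1$ and $-1$ on the lines given by the marked points $a$ and $a'$. Then $\tr(A_eA_{e'})$ equals $\pm2$ if $e$ meets $e'$. Otherwise it equals $2(1+\chi)/(1-\chi)\ne\pm2$, where $\chi$ is a cross-ratio of $e\cup e'$.

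Suppose $g$ is constant along a curve in $\M$, so that all these traces are constant. Choose disjoint edges $e_1,e_2$ and normalize their four points to be constant. Then $A_{e_1},A_{e_2}$ span a fixed plane in $\mathfrak{sl}_2$ on which the trace form is nondegenerate. Each $A_e$ has constant norm and constant projection to this plane, so it takes at most two values. Every marked point lies on an edge, so the configuration is constant, a contradiction.
\end{proof}

\begin{lem}\label{lem:edge}
If $|S|\ge3$ and $S$ contains an edge, then $S$ contains an edge that is disjoint from some other edge of $G$.
\end{lem}
\begin{proof}
Suppose every edge in $S$ meets all edges of $G$. Take an edge $\{a,a'\}\subset S$ and a third point $q\in S$. An edge at $q$ meets $\{a,a'\}$; say it is $\{q,a\}$. Of two disjoint edges of $G$, one avoids $a$. It meets both $\{a,a'\}$ and $\{q,a\}$, so it is $\{q,a'\}\subset S$. This is a contradiction.
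\end{proof}

\section{Hurwitz correspondences}\label{sec:hurwitz}

\subsection{Admissible covers and lifts}
In this section $\bP$ may be any finite forward invariant set containing the critical values of $\phi$. The Hurwitz space $\cH_\phi$ parametrizes rational maps $(\PP^1,\bP)\to(\PP^1,\bP)$ of the topological type of $\phi$. It has a target map $\pi_1$ and a source map $\pi_2$ to $\M$, and $\pi_1$ is a finite covering. The correspondence is $\pi_2\circ\pi_1^{-1}$.

Mark all preimages of marked points, take the closure in the space of admissible covers, and normalize. This gives a smooth projective $\Hbar$ with morphisms $\pi_1,\pi_2:\Hbar\to\Mbar$, where $\pi_1$ is finite and flat (\cite{HM}; see \cite[Section 3]{Ram19}). Here $\pi_2$ forgets the extra marked points and stabilizes. Every admissible cover is a limit of smooth covers with the same ramification data. For composites and iterates of such correspondences we use fiber products of these spaces over $\Mbar$; the first projection is again finite and flat.

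A \emph{lift} of $x\in\Mbar$ is a point of $\pi_2(\pi_1^{-1}(x))$. A lift of a family $Z$ is the image under $\pi_2$ of an irreducible component of $\pi_1^{-1}(Z)$. An \emph{iterated lift} is a lift under a positive iterate.

\subsection{The action on cohomology}
Let $Y$ be a smooth projective compactification of $\M$, and let $\beta:\Mbar\dashrightarrow Y$ be the birational map. Let $\Gamma_k$ be the $N$-cycle on $Y\times Y$ given by the $k$-th iterate of a correspondence $\cH$ as above, with the target curve as first coordinate. The action of $\cH^k$ on cohomology is that of $[\Gamma_k]$. If $\cH$ is the inverse of a dominant meromorphic map $\Psi$, then $\Gamma_k$ is the transposed graph of $\Psi^k$. In that case $\cH$ is algebraically stable if and only if $\Psi$ is, and by duality $\Psi$ is $(N-1)$-stable if and only if $\cH$ is $1$-stable.

\begin{lem}\label{lem:transfer}
Let $(x,y)$ lie in the closure of the graph of $\beta$. Let $x'$ be a lift of $x$ under $\cH^k$ at which $\beta$ is regular. Then $(y,\beta(x'))\in\Gamma_k$.
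\end{lem}
\begin{proof}
Choose a sequence in $\M$ converging to $x$ in $\Mbar$ and to $y$ in $Y$. A finite flat map is open, so the sequence has lifts converging to $x'$.
\end{proof}

The next two lemmas are variants of standard criteria; see \cite{Roe} for the first when $B$ is empty, and \cite{FS} for the idea of the second.

\begin{lem}\label{lem:stable}
Let $B\subset Y$ be closed, and either empty or with $2\dim B<N$. Set $U=Y\setminus B$. Suppose that $\Gamma_1\subset U^2\cup B^2$, and that $\pr_1:\Gamma_1\to Y$ has finite fibers over $U$. Then $\cH$ is algebraically stable on $Y$.
\end{lem}
\begin{proof}
The cycle $\Gamma_k$ lies in the $k$-fold set-theoretic composite of $\Gamma_1$, hence in $U^2\cup B^2$. So $W=(\Gamma_k\times Y)\cap(Y\times\Gamma_1)$ lies in $U^3\cup B^3$. The components of $W\cap U^3$ have dimension at least $N$ and have finite fibers over $\Gamma_k$. Thus each has dimension $N$, dominates a component of $\Gamma_k$, and meets $\M^3$. Over $\M$ the map $\pi_1$ is \'etale, so there the intersection cycle is the one defining $\cH^{k+1}$. Therefore $[\Gamma_1]\circ[\Gamma_k]-[\Gamma_{k+1}]$ is represented by an $N$-cycle on $B\times B$. Such a cycle is zero.
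\end{proof}

Let $I_k\subset Y$ be the closed set over which $\pr_1:\Gamma_k\to Y$ has infinite fibers.

\begin{lem}\label{lem:unstable}
Let $\cH$ be the inverse of a dominant meromorphic map $\Psi$, and let $E$ be an irreducible boundary divisor of $Y$. Suppose that for each $y$ in a dense open subset of $E$ there are $j,k\ge1$ and $y'\in I_k$ with $(y,y')\in\Gamma_j$. Then $\Psi$ is not $(N-1)$-stable on $Y$.
\end{lem}
\begin{proof}
The sets $\pr_1(\Gamma_j\cap\pr_2^{-1}I_k)$ are closed and countable in number, so one of them contains $E$. Fix these $j$ and $k$.

Let $A$ be a general very ample divisor. For $i\in\{k,j+k\}$ let $A_i=\pr_{1*}\pr_2^*A$, computed on $\Gamma_i$. Since $A$ is general, no component of $\pr_2^*A$ lies over $Y\setminus\M$. Hence $A_i$ has no boundary component, and its support is all of $\pr_1(\pr_2^{-1}A)$. In particular $A_k$ contains $I_k$, because $A$ meets every curve.

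Now let $A'=\pr_{1*}\pr_2^*A_k$, computed on $\Gamma_j$. It is effective and agrees with $A_{j+k}$ on $\M$. Some component of $\pr_2^*A_k$ dominates $E$, so $A'$ contains $E$. Thus $A'-A_{j+k}$ is effective and nonzero, and so is nonzero in cohomology. This says that $[\cH^j]^*[\cH^k]^*A\ne[\cH^{j+k}]^*A$.
\end{proof}

\section{Moduli spaces of static polynomials}\label{sec:static}

\subsection{Degenerations of static polynomials}
As in \cite{Ram19}, a \emph{static polynomial} is a cover with a fully ramified smooth point. Part (1) of the next lemma, and its use in Corollary \ref{cor:block}, come from \cite[Section 4]{Ram19}.

\begin{lem}\label{lem:tails}
Let $f:C\to D$ be an admissible cover of genus zero curves, fully ramified at a smooth point $p_\infty$. Let a node $\theta$ divide $D$ into tails $D'\ni f(p_\infty)$ and $D''$.
\begin{enumerate}
\item The curve $f^{-1}(D')$ is connected, and each connected component of $f^{-1}(D'')$ meets it in one point.
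\item If all smooth critical points other than $p_\infty$ lie over $D''$, then $f^{-1}(D'')$ is connected and $\theta$ has one preimage.
\end{enumerate}
\end{lem}
\begin{proof}
Each connected component of $f^{-1}(D')$ maps onto $D'$, so it contains $p_\infty$. Since $C$ has genus zero, (1) follows. Thus each connected component of $f^{-1}(D'')$ is fully ramified over $\theta$. By Riemann--Hurwitz, its degree is one more than the total multiplicity of the smooth critical points of $f$ that it contains. If there are $s$ such components, then in case (2) we get $d=s+(d-1)$. So $s=1$.
\end{proof}

\begin{cor}\label{cor:block}
Let $\phi$ have a fully ramified point $p_\infty$, and let a family $Z'$ be a lift of a family $Z$. Each moving vertex $u'$ of $Z'$ lies over a moving vertex $u$ of $Z$. Let $T$ be the complement of a non-singleton block of $u$, and suppose $T$ does not contain both $\phi(p_\infty)$ and another critical value. Then $u'$ has a block whose complement lies in $\phi^{-1}(T)$.
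\end{cor}
\begin{proof}
A component with fixed special points has only finitely many covers of bounded degree branched over them. This gives the first claim. The tail with marked set $T^c$ has connected preimage, by Lemma \ref{lem:tails}(1) if $\phi(p_\infty)\notin T$ and by Lemma \ref{lem:tails}(2) otherwise. So all marked points in this preimage lie in one block of $u'$.
\end{proof}

\subsection{Polynomial maps of moduli space}
We use the following form of Thom's theorem (\cite{Thom}, \cite[Proposition 5.2]{EKS}). Let $s_1,\dots,s_k\in\C$ be distinct, and let $\lambda_1,\dots,\lambda_k$ be partitions of $\delta$ with $\sum(\delta-\operatorname{length}\lambda_i)=\delta-1$. Then some polynomial of degree $\delta$ has profile $\lambda_i$ over $s_i$ for each $i$.

Let $Q$ be a finite set with $|Q|\ge3$. Choose a \emph{root} $r\in Q$ and multiplicities $m:Q\setminus\{r\}\to\mathbb Z_{\ge0}$, and write $m(W)=\sum_{q\in W}m(q)$. For a configuration $z$ with $z_r=\infty$, let $f_z$ be a primitive of $\prod_{q\ne r}(t-z_q)^{m(q)}$. The \emph{polynomial map}
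\[
F_{r,m}:\M_{0,Q}\dashrightarrow\M_{0,Q},\qquad z\mapsto(f_z(z_q))_{q\in Q},
\]
is Koch's construction \cite{Koch}, without relabeling. The open set on which the values $f_z(z_q)$ are distinct is the whole Hurwitz space for these ramification data. It is connected, and it is nonempty by Thom's theorem. On it $F_{r,m}$ is the covering $\pi_1$. So the inverse of $F_{r,m}$ is a Hurwitz correspondence that fixes every label, and every admissible cover with these data yields a lift.

The \emph{star} of $F_{r,m}$ is the set of edges $\{r,q\}$ with $m(q)>0$. The \emph{graph} of a composite $\Psi=F_1\circ\dots\circ F_L$ of polynomial maps is the union of their stars. Every graph without loops arises in this way, using one factor for each edge.

\begin{lem}\label{lem:iterate}
Let $\phi$ be as in Theorem \ref{thm:main}. Then $\phi$ permutes $\bP$ and acts as an automorphism of $G_\phi$, and $G_\phi$ is nondegenerate. If $\phi^L$ is the identity on $\bP$, then $R_\phi^L$ is a composite of polynomial maps with graph $G_\phi$.
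\end{lem}
\begin{proof}
The set $\bP$ is the union of the critical cycles. So $\phi$ permutes it, and $G_\phi$ has no loops or isolated vertices. If no two edges were disjoint, then all edges would share a vertex, since $n\ge5$, and $\phi$ would fix this vertex. It would be either $p_\infty$ or the only other critical point. In both cases it would be fully ramified, which we have excluded.

We have $R_\phi=\sigma\circ F$. Here $F=F_{p_\infty,m}$, with $m$ recording the critical multiplicities of $\phi$, and $\sigma$ relabels $q$ as $\phi(q)$. Hence $R_\phi^L=F_1\circ\dots\circ F_L$ with $F_j=\sigma^jF\sigma^{-j}$. The star of $F_j$ is the image under $\phi^j$ of the star of $F$.
\end{proof}

\subsection{Sliding marked points}
Let $\tau$ be a stable marked tree, and let $q,a,a'$ be distinct legs. To \emph{slide $q$ onto $\{a,a'\}$} is to detach $q$, reattach it at the vertex where the paths from $q$ to $a$ and to $a'$ separate, and stabilize.

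\begin{lem}\label{lem:slide}
Let $F=F_{r,m}$ act on $\M$, and let $x\in\Mbar$ have dual tree $\tau$.
\begin{enumerate}
\item The point $x$ has a lift with dual tree $\tau$.
\item If $m(c)>0$ and $q\notin\{r,c\}$, then $x$ has a lift whose tree is obtained by sliding $q$ onto $\{r,c\}$.
\item Let $u$ be a moving vertex of a family $Z$. In case (2), assume that $q$ is not a leg at $u$. Then $Z$ has a lift whose general tree is as in (1) or (2), and in which the vertex corresponding to $u$ moves.
\end{enumerate}
\end{lem}
\begin{proof}
Consider a nodal genus zero curve with a smooth root point and a set $W$ of other marked points. We construct, by induction on the number of components, an admissible cover of degree $1+m(W)$ that is fully ramified over the root.

Let $s_1,\dots,s_k$ be the other special points on the root component, and let $W_i$ be the part of $W$ at or beyond $s_i$. By Thom's theorem, this component has a polynomial cover of degree $1+m(W)$, with its pole over the root and with profile $(1+m(W_i),1,\dots,1)$ over $s_i$. Choose a preimage $s_i'$ of $s_i$ of local degree $1+m(W_i)$. If $s_i\in W$, give $s_i'$ its label. If $s_i$ is a node, glue at $s_i'$ the cover already constructed for the tail beyond $s_i$ and the set $W_i$, and glue a copy of that tail at every other preimage of $s_i$.

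The labeled points and the pole span a subtree that maps isomorphically to the subtree spanned by $W$ and the root. Taking the root $r$ and $W=\bP\setminus\{r\}$ proves (1).

For (2), modify the construction at the vertex where the paths from $q$ to $r$ and to $c$ separate. There $q$ and $c$ lie in different sets, say $W_1$ and $W_2$. If $W_1=\{q\}$ we change nothing. Otherwise we use over $s_1$ the profile
\[
(1+m(W_1\setminus\{q\}),\ 1+m(q),\ 1,\dots,1).
\]
This has the same total ramification as before. It is a partition of $1+m(W)$, because $m(W)\ge m(W_1)+m(c)>m(W_1)$. At the two distinguished preimages, glue the covers for $W_1\setminus\{q\}$ and for $\{q\}$. After stabilization, $q$ is a leg at this vertex, as required.

For (3), some component of $\pi_1^{-1}(Z)$ has general member of the combinatorial type just constructed. Each block of $u$ has an element that is not slid. Consider the distinguished component over $u$. Its pole and all its critical points remain special after stabilization, and every special point of $u$ is the image of a point that remains special. So its configuration of special points determines that of $u$. Hence it moves.
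\end{proof}

For the rest of this section, $\Psi$ is a composite of polynomial maps with nondegenerate graph $G$, and lifts are taken under $\Psi$. Apply Lemma \ref{lem:slide}(2) to one factor and Lemma \ref{lem:slide}(1) to the others. We see that a lift can slide any point onto any edge of $G$ that does not contain it.

\begin{prop}\label{prop:interior}
Every family that is not null has an iterated lift that is a family meeting $\M$.
\end{prop}
\begin{proof}
Choose a moving vertex $u$ such that the complement of each block contains an edge. Sliding gives two operations on the blocks of $u$. Both keep $u$ moving, by Lemma \ref{lem:slide}(3).
\begin{itemize}
\item[(a)] If an edge joins two blocks, then any third block can be broken into singletons.
\item[(b)] If an edge lies inside a block, then any point of another non-singleton block can be transferred into that block.
\end{itemize}
It suffices to make all blocks singletons.

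Apply (a) for as long as it changes the partition. The complement of each block still contains an edge, and now every edge joining two blocks meets every non-singleton block. Suppose a non-singleton block $T_1$ remains. An edge disjoint from $T_1$ must lie inside a block $T_2$. So any edge joining two blocks joins $T_1$ to $T_2$. Let $T_3$ be a third block. An edge at a point of $T_3$ lies inside $T_3$, so $T_3$ is not a singleton. It follows that no edge joins two blocks.

Take an edge $\{q,q'\}\subset T_1$, and transfer $q$ to $T_2$ by (b). Use the edge $\{q,q'\}$ to break $T_3$ into singletons. Then use an edge of $T_3$ to break all the other blocks.
\end{proof}

\begin{prop}\label{prop:reach}
Let $|S^c|\ge2$, and let $e,e'$ be disjoint edges with $e\subset S$. If $x\in\Mbar$ maps to the boundary point $e\,|\,e'$ of $\Mbar_{0,e\cup e'}$, then $x$ has an iterated lift in $D_S^\circ$.
\end{prop}
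\begin{proof}
In the dual tree of $x$, the path between the ends of $e$ is disjoint from the path between the ends of $e'$. Let $w$ and $w'$ be the vertices of these two paths that are nearest to each other. They survive all slides of points outside $e\cup e'$. Sliding such a point onto $e$ and then onto $e'$ attaches it at $w'$. Sliding it onto $e$ once more attaches it at $w$.

In this way, attach each point of $S\setminus(e\cup e')$ at $w$, and each other point outside $e\cup e'$ at $w'$. The stable tree now has only the two vertices $w$ and $w'$, and the legs at $w$ are $S\setminus e'$. Finally, slide the points of $S\cap e'$ onto $e$.
\end{proof}

\subsection{Density of lifts}
We use the main theorem of \cite{Ram20} in the following form. Let $\cH$ be a connected component of a Hurwitz space, viewed as a dominant self-correspondence of $\M_{0,Q}$ with $|Q|\ge4$. If some marked critical point is periodic, then the dynamical degrees satisfy $\Theta_1(\cH)<\Theta_0(\cH)=\deg\pi_1$.

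\begin{prop}\label{prop:dense}
For $x\in D_S^\circ$, the iterated lifts of $x$ that lie in $D_S^\circ$ are Zariski dense in $D_S$.
\end{prop}
\begin{proof}
Write $x=(x',x'')\in\M_{0,S\cup*}\times\M_{0,S^c\cup*}$. In the construction of Lemma \ref{lem:slide}(1), the polynomials over the two components can be chosen arbitrarily and independently. On the component containing $r$, the root is $r$ and the node has the total multiplicity of the other side. On the other component the root is the node. Thus there are composites of polynomial maps $\Psi'$ on $\M_{0,S\cup*}$ and $\Psi''$ on $\M_{0,S^c\cup*}$ such that every point of
\[
(\Psi')^{-k}(x')\times(\Psi'')^{-k}(x'')
\]
is a lift of $x$ under $\Psi^k$. Here preimages are taken in the open sets on which these maps are coverings.

Suppose $|S|\ge3$, and let $\delta$ be the topological degree of $\Psi'$. Composing the underlying polynomials maps the domain of the covering $\Psi'$ to a Hurwitz space. This is a map of coverings of $\M_{0,S\cup*}$. It is injective, since the source configuration recovers the point. So $(\Psi')^{-1}$ is given by a connected component of a Hurwitz space, and it fixes every label. Each point of $S$ lies on an edge of $G$, so it is critical for the composite polynomial cover.

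Embed $\M_{0,S\cup*}$ in $\PP^{|S|-2}$, and let $\delta_k$ be the degree of the pushforward of a hyperplane by $(\Psi')^k$. The theorem quoted above gives $\lim\delta_k^{1/k}<\delta$. Suppose a hypersurface of degree $a$ contains the $\delta^k$ points of $(\Psi')^{-k}(x')$. Its pushforward has degree $a\delta_k$ and multiplicity at least $\delta^k$ at $x'$. Hence $a\ge\delta^k/\delta_k$, which tends to infinity.

So for fixed $a$ and large $k$, no nonzero polynomial of degree at most $a$ vanishes on $(\Psi')^{-k}(x')$. This is trivially true when $|S|=2$, and it holds equally for $\Psi''$. Treating the two sets of variables in turn, we see that no nonzero polynomial vanishes on all the product sets above.
\end{proof}

\section{Projectivity and algebraic stability}\label{sec:stable}

\begin{prop}\label{prop:projective}
If $G$ is nondegenerate, then $X_G$ is projective.
\end{prop}
\begin{proof}
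Choose a composite $\Psi$ of polynomial maps with graph $G$. For $k\ge0$, send $x\in\Mbar$ to the zero-cycle formed by the images under $g$ of its lifts under $\Psi^k$, counted with multiplicity. Since $\pi_1$ is finite and flat, this defines a morphism $\Phi_k$ from $\Mbar$ to a symmetric power of the target of $g$.

By Corollary \ref{cor:block}, applied to each factor of $\Psi$, a lift of a null family is a null family or a point. So every $\Phi_k$ contracts all null families, by Lemma \ref{lem:g}. By the same lemma and Proposition \ref{prop:interior}, each other family is not contracted by some $\Phi_k$. The closed sets
\[
\{(x,x')\mid\Phi_k(x)=\Phi_k(x')\text{ for all }k\le k_0\}
\]
stabilize as $k_0$ grows. Thus, for large $k_0$, the morphism $\Phi=(\Phi_0,\dots,\Phi_{k_0})$ contracts exactly the null families.

The fibers of $\rho$ are connected, and all curves in them are null. So $\Phi$ factors through a morphism from $X_G$ to a projective variety. Any curve contracted by this morphism is the image of a null family not contracted by $\rho$, and therefore lies in $B$. By Lemma \ref{lem:B}, the line bundle $\Lambda$ is ample on every fiber. Hence it is relatively ample, and $X_G$ is projective.
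\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
The support of $\Gamma_1$ is the image of $\Hbar$ under $(\rho\pi_1,\rho\pi_2)$. Suppose it has an infinite fiber over $X(K)$. Then some family $Z$ contracted by $\rho$ has a lift $Z'$ that is a family not contracted by $\rho$. By \eqref{eq:contract}, $Z'$ has a moving vertex $u'$ with no block whose complement is in $K$.

This vertex lies over a moving vertex of $Z$, which has a block with complement $T\in K$. We have $|T|\ge3$, because a moving vertex has at least four blocks. The block $T^c$ is not a singleton, because $K$ is a collision complex. By Corollary \ref{cor:block}, $u'$ has a block with complement contained in $\phi^{-1}(T)\cap\bP\in K$. This is a contradiction. Now apply Lemma \ref{lem:stable} with $B$ empty.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Smoothness and projectivity follow from Lemma \ref{lem:iterate} and Proposition \ref{prop:projective}. We apply Lemma \ref{lem:stable} to the set $B$ of Lemma \ref{lem:B}.

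First we show that $\pi_1^{-1}(\Sigma)=\pi_2^{-1}(\Sigma)$. Suppose a node of the target curve induces a bipartition. It separates $\phi(p_\infty)$ from the other critical values. By Lemma \ref{lem:tails}(2) it has a single preimage, which induces the preimage bipartition under $\phi$.

Conversely, suppose a node $\eta$ of the source curve induces a bipartition. It separates $p_\infty$ from the other critical points. Apply Lemma \ref{lem:tails} to $\theta=f(\eta)$. By (1), the tail at $\eta$ not containing $p_\infty$ lies over $D''$. So (2) applies, and $\theta$ induces the image bipartition. Since $\rho^{-1}(B)=\Sigma$, we conclude that $\Gamma_1\subset U^2\cup B^2$.

To see that the fibers over $U$ are finite, repeat the proof of Theorem \ref{thm:general} with $\rho(Z)\in U$. The set $T$ found there is independent, so it does not contain both $\phi(p_\infty)$ and another critical value. It is not a side of a bipartition, since $Z\not\subset\Sigma$. Hence $\phi^{-1}(T)\cap\bP$ is independent and is not a side either. So it belongs to $K_{G_\phi}$, and we reach the same contradiction.
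\end{proof}

\section{Minimality}\label{sec:minimal}

\begin{prop}\label{prop:obstruction}
Let $\Psi$ be a composite of polynomial maps with nondegenerate graph $G$. Let $Y$ be a smooth projective compactification of $\M$. Suppose that $|S|\ge3$, that $|S^c|\ge2$, and that $S$ contains an edge. Let $V\subset D_S^\circ$ be a dense open set on which $\beta:\Mbar\dashrightarrow Y$ is regular. Suppose that through each point of $V$ there is a family that is not null and is contracted by $\beta$. Then $\Psi$ is not $(N-1)$-stable on $Y$.
\end{prop}
\begin{proof}
Let $x'\in V$, and let $Z$ be such a family through $x'$. By Proposition \ref{prop:interior}, some lift $Z'$ of $Z$ under an iterate $\Psi^k$ is a family meeting $\M$. By Lemma \ref{lem:transfer}, $\Gamma_k$ contains $(\beta(x'),z)$ for general $z\in Z'\cap\M$. Thus $\beta(V)\subset\bigcup_kI_k$.

By Lemma \ref{lem:edge} there are disjoint edges $e,e'$ with $e\subset S$. Let $\chi$ be a cross-ratio of $e\cup e'$ that vanishes at the boundary point $e\,|\,e'$. It is nonconstant and has no zeros on $\M$. So it vanishes along some irreducible boundary divisor $E$ of $Y$.

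Let $y\in E$ be a point at which $\chi$ is regular, and choose $x\in\Mbar$ with $(x,y)$ in the closure of the graph of $\beta$. Then $\chi(x)=0$. By Propositions \ref{prop:reach} and \ref{prop:dense}, $x$ has a lift $x'\in V$ under some $\Psi^j$. Lemma \ref{lem:transfer} gives $(y,\beta(x'))\in\Gamma_j$. So Lemma \ref{lem:unstable} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Passing to a further iterate and using Lemma \ref{lem:iterate}, we obtain a composite $\Psi$ of polynomial maps that has graph $G_\phi$ and is $(N-1)$-stable on $Y$.

Let $D_S$ be a boundary divisor that $\rho:\Mbar\to X_\phi$ does not contract. We may assume $|S|\ge3$. Each of $S$ and $S^c$ that has size at least $3$ contains an edge. So no family in $D_S$ that meets $D_S^\circ$ is null. If $\beta$ contracted $D_S$, there would be a contracted family of this kind through each point of a dense open subset of $D_S^\circ$. This contradicts Proposition \ref{prop:obstruction}. Hence $D_S$ is the birational transform of a boundary divisor of $Y$.

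The variety $\M$ has trivial Picard group, and its units modulo constants have rank $n(n-3)/2$. Any smooth projective compactification of $\M$ is rational, so its $h^{1,1}$ is its number of boundary divisors minus $n(n-3)/2$. This proves the inequality and the statement about equality.

Finally, $h^{1,1}(\Mbar)=2^{n-1}-\binom n2-1$. The number of independent sets of size at least $3$ is
\[
\mathrm{ind}(\phi)-1-n-\binom n2+\mathrm{edg}(\phi).
\]
Each gives a divisor contracted by $\rho$, and exactly $\mathrm{bip}(\phi)$ divisors are counted twice. The formula follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:gap}]
Let $e,e'$ be disjoint edges of $G_\phi$. By Lemma \ref{lem:g}, the forgetful map to $\Mbar_{0,e\cup e'}\cong\PP^1$ factors through $X_\phi$, and it has connected fibers. The fiber over $e\,|\,e'$ consists of the $2^{n-4}$ divisors $\rho(D_S)$ with $e\subset S$ and $e'\subset S^c$. A linear relation among them would give a nonconstant rational function that is invertible away from this fiber. It would be constant on the other fibers, and so would descend to a nonconstant unit on $\mathbb A^1$. Hence these divisors are linearly independent. Now apply Theorem \ref{thm:main}(2).
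\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hassett}]
The condition is sufficient by Theorem \ref{thm:general}. Conversely, suppose $R_\phi$ is algebraically stable on a Hassett space $Y$, so that $\beta=\rho$. In this proof $\phi^{-1}$ denotes the inverse of the permutation $\phi|_{\bP}$.

Let $T$ be light with $|T|\ge3$. Through each $x\in D_T^\circ$ there is a family $Z_x$ in which only the vertex carrying $T$ moves, and $\rho$ contracts it. If $T$ contained an edge, then $Z_x$ would not be null, contradicting Proposition \ref{prop:obstruction}. So $T$ is independent.

Suppose that $\phi^{-1}(T)$ is not light. Write $R_\phi=\sigma\circ F$ as in Lemma \ref{lem:iterate}. By Lemma \ref{lem:slide}, $Z_x$ has a lift under $R_\phi$ in which the vertex carrying $\phi^{-1}(T)$ moves. This lift is not contracted by $\rho$, so $\rho(D_T^\circ)\subset I_1$. Since $\phi|_{\bP}$ has finite order, Lemma \ref{lem:slide}(1) also shows that each point of $D^\circ_{\phi^{-1}(T)}$ has an iterated lift in $D_T^\circ$. By Lemma \ref{lem:unstable}, $\rho(D_{\phi^{-1}(T)})$ cannot be a divisor.

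Therefore $T'=\phi^{-1}(T^c)$ is light and has size at least $3$. It is then independent, so $\{T,T^c\}$ is a bipartition with both sides of size at least $3$. As $n\ne6$, we get $n\ge7$.

The same argument shows that if a light set of size at least $3$ is not a side of a bipartition, then all its images under powers of $\phi$ are light. This applies to triples properly contained in $T$ or in $T'$. If $|T|\ge4$, then all triples in $\phi^{-1}(T)$ and all triples in its complement $T'$ are light. If $|T|=3$, then $|T'|\ge4$, and all triples in $T$ and in $T^c=\phi(T')$ are light.

In either case there is a bipartition, with sides of size at least $3$, such that every triple within a side is light. Choose disjoint edges $\{a,a'\}$ and $\{b,b'\}$, together with points $q,q'$, so that $\{a,b,q\}$ and $\{a',b',q'\}$ are triples in opposite sides. These six points have total weight at most $2$. So one of $\{a,a',q\}$ and $\{b,b',q'\}$ is light, although it contains an edge. This contradiction shows that $\phi^{-1}(T)$ is light.
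\end{proof}

\begin{rem}\label{rem:six}
Let $\phi$ have two critical points, $p_\infty$ and $\phi(p_\infty)$, in a cycle of length $6$. Then $G_\phi$ is a hexagon, and its only independent triples are the two sides of its bipartition. So $X_\phi$ is the Hassett space in which one of these triples is light and the other three points are heavy. By Theorem \ref{thm:main}, $R_\phi$ is algebraically stable on this space, although $\phi$ exchanges the two triples.
\end{rem}

\end{document}
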